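\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\newcommand{\un}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mA}{\mathcal A}
\newcommand{\mD}{\mathcal D}
\newcommand{\mO}{\mathcal O}
\newcommand{\mR}{\mathcal R}
\newcommand{\mZ}{\mathcal Z}
\newcommand{\step}[1]{\par\medskip\noindent{\it #1}\par\nopagebreak\smallskip}
\newcommand{\Proof}{\par\medskip\noindent{\bf Proof: }}
\newcommand{\fin}{\hfill$\square$\par\medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\numberwithin{equation}{section}

\title{A sharp condition for the convergence of stochastic gene networks to averaged piecewise deterministic processes}
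\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider multiscale reaction networks in which a fast discrete variable, with countably many values, is fully coupled to continuous and slow discrete variables. For smooth rates, we prove convergence to the averaged piecewise deterministic process when the number of events in a cycle of the frozen fast chain has tail $o(k^{-3/2})$. No mixing estimate, Poisson equation, Lyapunov function or bound on the rates is assumed. The condition is sharp: we give a mass-action network whose cycles have tail of order $k^{-\alpha}$, with $\alpha$ set by one rate constant, and for which averaging holds if and only if $\alpha>3/2$. In particular, positive recurrence does not suffice. For rates that are only Lipschitz, the critical exponent is $2$. We also obtain the singular switching limit for unbounded rates.
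\end{abstract}

\section{Introduction}

Gene expression involves molecules whose copy numbers range from one, for a promoter, to many thousands, for a protein. The standard model of such a system is a Markov jump process that records every reaction. Most of its jumps come from a few fast reactions, which makes exact simulation \citep{gillespie} expensive. Hybrid models avoid this cost by treating the abundant species as continuous variables. They lead to piecewise deterministic processes (PDP); see \citet{davis} and \citet{cdr}.

\citet{cdmr} proved limit theorems for four such reductions: switching between vector fields, jumps of the continuous variables, averaging of fast discrete variables, and singular switching. For the first one, \citet{huguet} has since obtained strong convergence and a central limit theorem. The averaging theorem, which contains the first reduction as a special case, has restrictive hypotheses. The fast discrete variable must take finitely many values and mix exponentially fast, and a Poisson equation must have a Lipschitz solution. This excludes, for instance, a short-lived transcript whose copy number has no a priori bound.

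Several results allow an infinite fast state space. The theory of \citet{kurtz92}, developed for reaction networks by \citet{kk}, assumes tightness and uniform integrability of the fast variable in the coupled system. In practice these are checked with a Lyapunov function. \citet{maoshao} treat a slow diffusion driven by a countable chain with bounded rates. They assume either uniform ergodicity, or an integrable mixing rate together with a drift condition common to all values of the slow variable. \citet{ksv} and \citet{kagan} need little more than ergodicity, but in their models the fast dynamics does not depend on a continuously moving variable. For deterministic fast motions, such a dependence is known to cause difficulties \citep{kifer}.

One would like a criterion that involves only the frozen fast chain, since this is the object used to compute the reduced model. The natural conjecture is that it suffices for this chain to be positive recurrent, with finite averaged rates. In this paper we show that the conjecture is false, and we determine how much more is needed. Let $n$ be the number of events between two visits of the frozen chain to a reference state. Our results are the following.

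\begin{itemize}
\item Averaging: for smooth rates, the network converges to the averaged PDP if $\P(n>k)=o(k^{-3/2})$, locally uniformly in the slow variables. For Lipschitz rates, uniform integrability of $n^2$ is enough. This is Theorem \ref{t:main}, which contains the first three limit theorems of \citet{cdmr}.
\item Failure of averaging: the condition $o(k^{-3/2})$ cannot be replaced by $O(k^{-3/2})$, even for mass-action kinetics (Theorem \ref{t:sharp}). For Lipschitz rates, $O(k^{-2})$ is not enough (Proposition \ref{p:lip}).
\item Singular switching: the fourth limit theorem of \citet{cdmr} holds without upper or lower bounds on the rates, as soon as the limit process is defined for all times (Theorem \ref{t:sing}).
\end{itemize}

The exponent $3/2$ has a statistical origin. Let $N$ be the size of the system. A cycle of $k$ events moves the concentrations by about $k/N$, and $k$ steps of a Markov chain can detect a change of order $k^{-1/2}$ in its parameters. A cycle can therefore react to its own effect on the concentrations once $k$ is of order $N^{2/3}$. There are about $N$ cycles per unit of time, so such cycles are absent when $\P(n>N^{2/3})=o(1/N)$. To our knowledge this threshold has not been identified before.

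The tools are classical. We compare two chains through their one-step Hellinger distances, as in \citet[Chapters IV and V]{js}, and we differentiate cycle averages by the likelihood ratio method of \citet{gl}. The counterexample uses the idea, found in \citet{scwb}, that competing reactions can test a counter for zero with a small probability of error. Singular switching is handled by a time change, in the spirit of \citet{kurtz91}.

Our conditions are optimal among bounds on the tail of $n$, but they are not necessary for each individual network, and we give no rate of convergence. The counterexample has reactions with more than two reactants. We do not know the critical exponent for bimolecular networks.

The paper is organized as follows. Section \ref{s:model} describes the limit processes and the jump model. Section \ref{s:av} contains the averaging theorem, and Section \ref{s:sharp} the examples that show its optimality. Section \ref{s:sing} deals with singular switching. A uniqueness result for the averaged flow is proved in the appendix.

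\section{Piecewise deterministic processes and reaction networks}\label{s:model}

We first fix the class of PDPs that occur as limits; \citet{davis} gives the general theory. Throughout, $c$ and $C$ denote positive constants that may change from line to line.

\bigskip\noindent{\bf Local characteristics}\par\nopagebreak\smallskip

Let $\mO\subset\R^d$ be open, let $I\subset\N^{d_1}$ and set $E=\mO\times I$. A PDP $(x(t),\nu(t))$ in $E$ is specified by:
\begin{enumerate}
\item a continuous vector field $F_\nu$ on $\mO$, for each $\nu\in I$;
\item a finite set $\mR_s$ and, for each $r\in\mR_s$, a continuous rate $\bar\lambda_r:E\to\R^+$ and a jump $(\beta_r,\gamma_r^1)\in\R^d\times\Z^{d_1}$.
\end{enumerate}

\begin{Hypothesis}\label{h:flow}
For every $(x,\nu)\in E$, the equation $\dot\phi=F_\nu(\phi)$, $\phi(0)=x$, has a unique maximal solution $\phi_\nu(t,x)$, $0\le t<t_*(x,\nu)$.
\end{Hypothesis}

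Starting from $(x,\nu)$, the process follows this flow until its first jump. This jump occurs at time $t<t_*(x,\nu)$ and has label $r$ with density
$$
\bar\lambda_r(\phi_\nu(t,x),\nu)\exp\Big(-\int_0^t\sum_{r'\in\mR_s}\bar\lambda_{r'}(\phi_\nu(s,x),\nu)\,ds\Big).
$$
The vector $(\beta_r,\gamma_r^1)$ is added to the state, and the construction is repeated. It ends at the first time $\zeta$ at which the flow ceases to exist, a jump leaves $E$, or the jump times accumulate. The PDP is \emph{non-explosive} if $\zeta=\infty$ almost surely, for the initial law under consideration.

\bigskip\noindent{\bf The Markov jump model and known results}\par\nopagebreak\smallskip

The state of the network is $(x,\nu,z)$. The vector $x\in\mO$ contains the copy numbers of the abundant species, divided by $N$. The slow and fast discrete variables $(\nu,z)$ range over a set $\mD\subset\N^{d_1}\times\N^{d_2}$. We let $I$ be the set of values of $\nu$, and $\mZ_\nu=\{z:(\nu,z)\in\mD\}$. The finite set of reactions is split into fast and slow ones, $\mR=\mR_f\cup\mR_s$, and the generator is
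\begin{equation}\label{e:gen}
\begin{aligned}
\mA_Nf(x,\nu,z)={}&\sum_{r\in\mR_f}N\lambda_r(x,\nu,z)\Big[f\Big(x+\frac{\gamma_r}N,\nu,z+\gamma_r^2\Big)-f(x,\nu,z)\Big]\\
&+\sum_{r\in\mR_s}\lambda_r(x,\nu,z)\Big[f\Big(x+\beta_r+\frac{\gamma_r}N,\nu+\gamma_r^1,z+\gamma_r^2\Big)-f(x,\nu,z)\Big].
\end{aligned}
\end{equation}
Each rate $\lambda_r$ is continuous in $x$, and vanishes when the reaction would take $(\nu,z)$ out of $\mD$. The process $(x^N,\nu^N,z^N)$ is defined up to the first time $\zeta^N$ at which $x^N$ leaves $\mO$ or the jumps accumulate.

We say that $(x^N,\nu^N)$ \emph{converges} to a non-explosive PDP if, for every $T>0$, $\P(\zeta^N\le T)\to0$ and $(x^N,\nu^N)$ converges to it in distribution in $D([0,T];E)$. On the event $\{\zeta^N\le T\}$, the path is replaced by a constant. When $\zeta^N=\infty$, this is convergence in distribution in $D(\R^+;E)$.

\citet{cdmr} prove this convergence, for $C^1$ rates, in three cases (we use the numbering of their first arXiv version). Their Theorem 3.1 is the case where there is no variable $z$ and $\beta_r=0$. Their Section 4 allows $\beta_r\ne0$. Their Theorem 5.1 is the case where $\beta_r=0$ and $z$ ranges over a finite set, under the additional assumptions recalled in the introduction.

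\section{Averaging}\label{s:av}

In this section, the sets $\mZ_\nu$ may be infinite and the rates may be unbounded. When $(x,\nu)$ is frozen, the \emph{fast process} jumps from $z$ to $z+\gamma_r^2$ at rate $\lambda_r(x,\nu,z)$, $r\in\mR_f$. It is convenient to describe it by a discrete-time chain that also keeps track of time and of the slow rates. We fix $\nu$ and omit it from the notation when no confusion can arise.

Add a label $0$, called a \emph{tick}, with rate $\lambda_0=1$, and set
$$
\mR_0=\mR\cup\{0\},\qquad \Lambda=\sum_{r\in\mR_0}\lambda_r,\qquad p_r=\frac{\lambda_r}\Lambda .
$$
Let $(a_r,b_r)=(\gamma_r,\gamma_r^2)$ if $r\in\mR_f$, and $(a_r,b_r)=(0,0)$ otherwise. The \emph{frozen chain} starts from $z_0=z$. At step $j\ge1$, it draws a label $r_j$, equal to $r$ with probability $p_r(x,z_{j-1})$, and moves to $z_j=z_{j-1}+b_{r_j}$. Its law is $\P_{x,z}$. Given a reference state $z_*$, we set
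$$
n=\inf\{j\ge1:\ z_j=z_*\},\qquad \P_x=\P_{x,z_*}.
$$
Under $\P_x$, the first $n$ steps form a \emph{cycle}.

\begin{Hypothesis}\label{h:cycle}
For every $\nu\in I$, each point of $\mO$ is the center of a closed ball $U\subset\mO$ of positive radius with the following properties. There is a state $z_*\in\mZ_\nu$ such that $\P_{x,z}(n<\infty)=1$ for all $x\in U$ and $z\in\mZ_\nu$, and one of these two conditions holds:
\begin{itemize}
\item[(A)] the functions $\sqrt{p_r(\cdot,z)}$ are Lipschitz on $U$, uniformly in $z$, and
$$\lim_{k\to\infty}\ k^{3/2}\sup_{x\in U}\P_x(n>k)=0;$$
\item[(B)] the functions $p_r(\cdot,z)$ are Lipschitz on $U$, uniformly in $z$, and
$$\lim_{k\to\infty}\ \sup_{x\in U}\E_x\big(n^2\un_{n>k}\big)=0.$$
\end{itemize}
\end{Hypothesis}

In both cases $n$ is uniformly integrable for $x\in U$. This property, and the fact that $z_*$ is reached from every state, are all that we need to define the limit. Let $m_x(z)=\E_x\sum_{j=1}^n\un_{z_{j-1}=z}$. By the cycle formula for Markov chains, the unique invariant probability of the fast process is
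$$
\pi_x(z)=\frac{m_x(z)}{\tau(x)\Lambda(x,z)},\qquad\text{where}\quad \tau(x)=\sum_z\frac{m_x(z)}{\Lambda(x,z)} .
$$
For a bounded function $g$ on $\mR_0\times\mZ_\nu$, put $\Sigma_g=\sum_{j=1}^ng(r_j,z_{j-1})$. Then
\begin{equation}\label{e:cycle}
\E_x\Sigma_g=\tau(x)\bar g(x),\qquad\text{where}\quad \bar g(x)=\sum_{r,z}g(r,z)\lambda_r(x,z)\pi_x(z).
\end{equation}
In particular $\tau(x)$ is the mean number of ticks in a cycle, so that $\tau(x)\ge p_0(x,z_*)>0$. Also $\E_xn=\tau(x)\sum_z\Lambda(x,z)\pi_x(z)$. Thus $\E_xn<\infty$ expresses positive recurrence together with finiteness of the averaged rates.

The function $x\mapsto\E_x(\Sigma_g\un_{n\le k})$ is a finite sum of continuous functions, and it converges to $\E_x\Sigma_g$ uniformly on $U$ as $k\to\infty$. Hence $\tau$ and $\bar g$ are continuous. The \emph{averaged PDP} has the continuous characteristics
\begin{equation}\label{e:char}
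\bar\lambda_r(x,\nu)=\sum_{z\in\mZ_\nu}\lambda_r(x,\nu,z)\pi_{x,\nu}(z),\qquad F_\nu(x)=\sum_{r\in\mR_f}\gamma_r\bar\lambda_r(x,\nu),
\end{equation}
and the jumps $(\beta_r,\gamma_r^1)$, $r\in\mR_s$. We can now state the main theorem.

\begin{Theorem}\label{t:main}
Assume Hypothesis \ref{h:cycle}. Suppose that $(x^N(0),\nu^N(0))$ converges in distribution in $E$, and that the sequence $(z^N(0))$ is tight. If the averaged PDP, started from the limit law, satisfies Hypothesis \ref{h:flow} and is non-explosive, then $(x^N,\nu^N)$ converges to this PDP.
\end{Theorem}

For the usual kinetics, the tail bound also provides the uniqueness required by Hypothesis \ref{h:flow}. This follows from the next result, which is proved in the appendix.

\begin{Proposition}\label{p:osgood}
Suppose that the rates are $C^1$ on a closed ball $U$, with $|\nabla_x\lambda_r|\le L\lambda_r$ for all $r$ and $z$. Then the functions $\sqrt{p_r(\cdot,z)}$ are $L$-Lipschitz on $U$. If moreover $z_*$ is reached almost surely from every state and $\sup_{x\in U}\P_x(n>k)=O(k^{-3/2})$, then
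$$
|F_\nu(x)-F_\nu(x')|\le C|x-x'|\log\big(2+|x-x'|^{-1}\big),\qquad x\ne x'\in U .
$$
\end{Proposition}

\begin{Corollary}\label{c:cases}
Hypotheses \ref{h:flow} and \ref{h:cycle} both hold in each of the following cases.
\begin{enumerate}
\item Each rate is the product of a positive $C^1$ function of $x$ and of a function of $(\nu,z)$, as for mass-action kinetics on $\mO=(0,\infty)^d$. For each $\nu$, some state $z_*$ is reached almost surely from every state, for all $x$, and $\P_x(n>k)=o(k^{-3/2})$ locally uniformly in $x$.
\item The sets $\mZ_\nu$ are finite, the rates are locally Lipschitz in $x$, and the fast process has a unique invariant probability for every $(x,\nu)$.
\end{enumerate}
\end{Corollary}

\Proof The first case follows from Proposition \ref{p:osgood} and Osgood's uniqueness criterion. In the second case, fix $x$ and take $z_*$ in the unique closed class. From every state, a path of positive probability leads to $z_*$. These finitely many paths keep a probability bounded below on a small ball around $x$. Hence $n$ has a geometric tail, uniformly on this ball, and (B) holds. Finally, $\pi_x$ is the unique solution of a finite linear system with locally Lipschitz coefficients, so it is locally Lipschitz. \fin

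\begin{Remark}\rm
The second case contains the three results recalled in Section \ref{s:model}. It shows that assumptions 3 and 4 in Theorem 5.1 of \citet{cdmr}, on mixing and on the Poisson equation, can be dropped. Condition (B) is also useful for infinite $\mZ_\nu$, near points where a concentration vanishes. Its regularity part holds if the Lipschitz constant of each $\lambda_r(\cdot,z)$ on $U$ is at most $C\inf_U\Lambda(\cdot,z)$. For locally Lipschitz rates, this can be arranged on $U$ by adding a fast reaction without effect, at the price of increasing $n$.
\end{Remark}

\noindent{\bf Proof of Theorem \ref{t:main}:} We first compare one cycle of the network with one frozen cycle. We then prove a law of large numbers for the fast reactions, and finally insert the slow reactions.

\step{Step 1: Uniform integrability of the coupled cycles.}

Fix $\nu$, and $U$, $z_*$ as in Hypothesis \ref{h:cycle}. Extend the rates from $U$ to $\R^d$ by composing with the nearest-point projection onto $U$. This projection is $1$-Lipschitz, so the bounds in (A) or (B) now hold on $\R^d$.

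Let $\P^N_{x,z}$ be the law of the chain that draws its $j$-th label with the probabilities
$$
p_r\big(x+N^{-1}(a_{r_1}+\dots+a_{r_{j-1}}),\,z_{j-1}\big),
$$
and write $\P^N_x=\P^N_{x,z_*}$. The functions $p_r(\cdot,z)$ are uniformly continuous. Hence, for each $z$ and each event $\mathcal B$ that depends on finitely many labels,
\begin{equation}\label{e:finite}
\lim_{N\to\infty}\ \sup_x\big|\P^N_{x,z}(\mathcal B)-\P_{x,z}(\mathcal B)\big|=0.
\end{equation}
We prove that
\begin{equation}\label{e:UI}
\lim_{J\to\infty}\ \limsup_{N\to\infty}\ \sup_x\ \E^N_x\big((n\wedge N)\un_{n>J}\big)=0.
\end{equation}
Here $n$ may be infinite under $\P^N_x$.

Assume (A) and let $k=\lfloor N^{2/3}\rfloor$. The sequences of labels stopped at step $n\wedge k$ are the leaves of a finite tree. For a node $w=(r_1,\dots,r_j)$, let $\mu(w)$ and $\mu^N(w)$ be the probabilities of starting with $w$, under $\P_x$ and $\P^N_x$. Define the Hellinger distance $H$ by
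$$
H^2=\sum_{w\ \rm leaf}\Big(\sqrt{\mu(w)}-\sqrt{\mu^N(w)}\Big)^2=2-2\sum_{w\ \rm leaf}\sqrt{\mu(w)\mu^N(w)}.
$$
By the triangle inequality in $\ell^2$, every function $f$ of the leaf with $0\le f\le1$ satisfies
\begin{equation}\label{e:tri}
\sqrt{\E^N_xf}\le\sqrt{\E_xf}+H.
\end{equation}
For an internal node $w$ of length $j$, let $h(w)$ be the squared Hellinger distance between the two laws of the next label. By (A),
\begin{equation}\label{e:h}
h(w)\le Cj^2/N^2.
\end{equation}
Moreover $\sum_r\sqrt{\mu(wr)\mu^N(wr)}=\sqrt{\mu(w)\mu^N(w)}\,(1-h(w)/2)$. Summing this identity over the tree gives
$$
H^2=\sum_{w\ \rm internal}\sqrt{\mu(w)\mu^N(w)}\,h(w).
$$
Put $V=(n\wedge k)^3/N^2$, so that $V\le1$. By \eqref{e:h}, $\sum_w\mu(w)h(w)\le C\E_xV$ and $\sum_w\mu^N(w)h(w)\le C\E^N_xV$. The Cauchy--Schwarz inequality and \eqref{e:tri} give
$$
H^2\le C\sqrt{\E_xV}\sqrt{\E^N_xV}\le C\sqrt{\E_xV}\Big(\sqrt{\E_xV}+H\Big).
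$$
Therefore, uniformly in $x$,
$$
H^2\le C\,\E_xV\le\frac C{N^2}\sum_{j=1}^kj^2\,\P_x(n\ge j)=\frac{o(k^{3/2})}{N^2}=o\Big(\frac1N\Big).
$$
We apply \eqref{e:tri} again, with $f=N^{-1}n\un_{J<n\le k}+\un_{n>k}$, and obtain
$$
\E^N_x\big((n\wedge N)\un_{n>J}\big)\le N\,\E^N_xf\le2\,\E_x(n\un_{n>J})+2N\,\P_x(n>k)+2NH^2.
$$
The last two terms tend to $0$ as $N\to\infty$, and \eqref{e:UI} follows.

Assume now (B). Couple the two chains so that, as long as they agree, they draw the same next label with maximal probability. Let $\rho$ be the first step of the cycle at which they disagree, with $\rho=\infty$ if there is none. Then
\begin{equation}\label{e:rho}
\P(\rho=j)\le CjN^{-1}\,\P_x(n\ge j).
\end{equation}
Let $l<J$. On $\{\rho\le l\}$, the coupled chain lies at step $\rho$ in a finite set $K_l\subset\mZ_\nu$ that does not depend on $x$ or $N$. We distinguish the cases $\rho=\infty$, $l<\rho<\infty$ and $\rho\le l$, and use the Markov property at step $\rho$ in the last one. This gives
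\begin{align*}
\E^N_x\big((n\wedge N)\un_{n>J}\big)\le{}&\E_x(n\un_{n>J})+C\,\E_x(n^2\un_{n>l})\\
&+C\,\E_x(n^2)\,\max_{z\in K_l}\,\sup_{x'}\P^N_{x',z}(n>J-l).
\end{align*}
By \eqref{e:finite}, the last supremum converges to $\sup_{x'\in U}\P_{x',z}(n>J-l)$ as $N\to\infty$. This tends to $0$ as $J\to\infty$, by Dini's theorem. Letting finally $l\to\infty$, we obtain \eqref{e:UI}.

\step{Step 2: Law of large numbers for the fast reactions.}

Keep $\nu$ fixed. Let $(\tilde x^N,\tilde z^N)$ be the auxiliary process in which each label $r\in\mR_0$ occurs at rate $N\lambda_r$ and adds $(a_r/N,b_r)$ to the state. For bounded $g$, let $C^N_g(t)$ be $N^{-1}$ times the sum of $g(r,z)$ over its events in $[0,t]$, where $r$ is the label and $z$ is the fast state just before the event.

Suppose that $\tilde x^N(0)\to x_0\in\mO$ in probability and that $(\tilde z^N(0))$ is tight. Write $\phi(t)=\phi_\nu(t,x_0)$ and let $T<t_*(x_0,\nu)$. We claim that the auxiliary process is alive at time $T$ with probability tending to $1$, and that
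\begin{equation}\label{e:LLN}
\sup_{t\le T}\Big|C^N_g(t)-\int_0^t\bar g(\phi(s))\,ds\Big|\to0\quad\text{in probability.}
\end{equation}
Taking for $g$ the coordinates of $a_r$, this includes the uniform convergence of $\tilde x^N$ to $\phi$.

Suppose first that, for some $T'>T$, the set $\phi([0,T'])$ lies in the interior of one ball $U$. We may use the extended rates of Step 1, since the result for these rates shows that $\tilde x^N$ stays in $U$ with high probability. The sequence of labels then has law $\P^N_{x,z}$. By \eqref{e:finite}, the number of events before the first visit to $z_*$ is tight. Events occur at rate at least $N$, so the duration and the effect of this initial part are negligible. We may thus assume $\tilde z^N(0)=z_*$.

Let $n_m$ and $\Sigma_{g,m}$ be the values of $n$ and $\Sigma_g$ for the $m$-th cycle. Let $y_m$ be the value of $\tilde x^N$ at its end, with $y_0=\tilde x^N(0)$. Given the past, this cycle has law $\P^N_{y_{m-1}}$. By \eqref{e:UI}, $\sup_x\P^N_x(n>\delta N)=o(1/N)$ for every $\delta>0$. Hence, for each fixed $u_1>0$,
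\begin{equation}\label{e:max}
N^{-1}\max_{m\le u_1N}n_m\to0\quad\text{in probability.}
\end{equation}
We replace any cycle with more than $N$ events by an empty cycle. All the variables are then defined, and the first $u_1N$ cycles are unchanged with probability tending to $1$.

Split $\Sigma_{g,m}$ according to whether $n_m\le J$ or $n_m>J$. The variables $\Sigma_{g,m}\un_{n_m\le J}$ are bounded. After centering by their conditional means, their partial sums up to $u_1N$ are $O(\sqrt N)$ in $L^2$, uniformly, by Doob's inequality. By \eqref{e:finite}, these conditional means differ from $\E_{y_{m-1}}(\Sigma_g\un_{n\le J})$ by a uniform $o(1)$. The terms with $n>J$ are small in $L^1$ when $J$ is large, by \eqref{e:UI} for the coupled cycles and by uniform integrability for the frozen ones. With $y^N(u)=y_{\lfloor uN\rfloor}$, we deduce from \eqref{e:cycle} that
\begin{equation}\label{e:sum}
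\sup_{u\le u_1}\Big|\frac1N\sum_{m\le uN}\Sigma_{g,m}-\int_0^u(\tau\bar g)(y^N(v))\,dv\Big|\to0\quad\text{in probability.}
\end{equation}
In particular $y^N(u)-x_0-\int_0^u(\tau F_\nu)(y^N(v))\,dv\to0$ uniformly, in probability.

The extended functions $\tau$ and $F_\nu$ are bounded and continuous, and $\inf\tau>0$. Let $t(u)$ be the inverse of $t\mapsto\int_0^tds/\tau(\phi(s))$, and choose $u_1$ with $t(u_1)=T'$. Any solution of $\dot y=(\tau F_\nu)(y)$ becomes a solution of $\dot x=F_\nu(x)$ after the time change $\int\tau(y)\,du$. By Hypothesis \ref{h:flow}, the only solution on $[0,u_1]$ issued from $x_0$ is therefore $\phi(t(u))$. The Arzel\`a--Ascoli theorem shows that $y^N$ converges to it uniformly, in probability. Then \eqref{e:sum} gives
$$
\frac1N\sum_{m\le uN}\Sigma_{g,m}\to\int_0^{t(u)}\bar g(\phi(s))\,ds\quad\text{uniformly on }[0,u_1],\text{ in probability.}
$$
Take $g=\un_{r=0}$, for which $\bar g=1$. The ticks form a Poisson process of rate $N$. By its law of large numbers, the time at which cycle number $\lfloor uN\rfloor$ ends converges uniformly to $t(u)$. By \eqref{e:max}, the contribution of a single cycle to $C^N_g$ is negligible. This proves \eqref{e:LLN}, on a slightly larger interval than $[0,T]$. It also shows that the end of the first cycle completed after time $T$ converges to $T$ in probability. At this stopping time the fast state is $z_*$, and $\tilde x^N$ is close to $\phi(T)$.

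In general, we split $[0,T]$ into finitely many closed intervals, each mapped by $\phi$ into the interior of one ball. We apply the preceding argument to each interval in turn, restarting at the stopping times just described. The claim follows.

\step{Step 3: The first slow reaction.}

Add the label $0$ to the slow reactions, with rate $1$ and no effect, both in the network and in the PDP. This does not change their paths. Let $\mR_s^0=\mR_s\cup\{0\}$ and $\bar\lambda=\sum_{r\in\mR_s^0}\bar\lambda_r$, so that $\bar\lambda\ge1$. Call $(x_0,\nu)$ \emph{regular} if, from this point, the PDP almost surely jumps before $t_*=t_*(x_0,\nu)$ and lands in $E$.

Start the network from $(x_0^N,\nu,z)$, where $x^N_0\to x_0$ and $(x_0,\nu)$ is regular. In the auxiliary process, mark each event with label in $\mR_s^0$ independently with probability $1/N$. Marked events with label $r$ occur at rate $\lambda_r$. So the network up to its first slow reaction can be identified with the auxiliary process up to its first mark. Let $T^N_1$ be the time of this mark.

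Write $C^N_s$ and $C^N_{r,z'}$ for $C^N_g$ when $g$ is the indicator of $\mR^0_s\times\mZ_\nu$ and of $\{(r,z')\}$, respectively. Given the auxiliary process, the probability that the first mark occurs by time $t$, with label $r\in\mR_s^0$ and in the fast state $z'$, is
$$
\int_{[0,t]}\Big(1-\frac1N\Big)^{NC^N_s(u-)}\,dC^N_{r,z'}(u).
$$
For $t<t_*$, by \eqref{e:LLN}, this converges in probability to
\begin{equation}\label{e:first}
\int_0^te^{-\int_0^u\bar\lambda(\phi(v))\,dv}\,\lambda_r(\phi(u),z')\,\pi_{\phi(u)}(z')\,du.
\end{equation}
Summing \eqref{e:first} over $z'$ gives the law of the time and label of the first jump of the PDP. By regularity, the total mass is $1$. Hence the time, the label and the fast state at the first mark converge jointly in distribution.

Define the first \emph{piece} of the trajectory as the triple formed by $T^N_1$, the path $s\in[0,1]\mapsto x^N(sT^N_1)$, taken with its left limit at $s=1$, and the state of the network at time $T^N_1$. It lies in the Polish space $(0,\infty)\times D([0,1];\mO)\times(\mO\times\mD)$. We add an isolated point to this space for the case where the network dies first. Since $\tilde x^N\to\phi$ locally uniformly on $[0,t_*)$, the first piece converges in distribution to
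$$
\Big(T_1,\ s\mapsto\phi(sT_1),\ \big(\phi(T_1)+\beta_r,\nu+\gamma^1_r,z'+\gamma_r^2\big)\Big),
$$
where $(T_1,r,z')$ has the law \eqref{e:first}. This limit law depends only on $(x_0,\nu)$.

\step{Step 4: Conclusion.}

It suffices to argue along a subsequence on which the initial state $(x^N(0),\nu^N(0),z^N(0))$ converges in distribution. Since the PDP is non-explosive, its initial state and all its post-jump states are almost surely regular.

We use the following consequence of the Skorohod representation theorem \citep{bill}. Let $\mu_N\to\mu$ weakly on a Polish space. Suppose that, for $\mu$-almost every $s$, probability kernels satisfy $K_N(s_N,\cdot)\to K(s,\cdot)$ weakly whenever $s_N\to s$. Then $\mu_N\otimes K_N\to\mu\otimes K$ weakly. By Step 3, the strong Markov property and induction, the sequence of successive pieces of the network converges in distribution. The limit, once the fast states are forgotten, is the sequence of pieces of the PDP.

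By the representation theorem again, we may assume that this convergence is almost sure. The times $T^N_k$ of the slow reactions then converge to the jump times $T_k$, which increase strictly to infinity. So $\zeta^N\to\infty$. The limit pieces are continuous, hence each piece converges uniformly. Let $\psi_N$ be the piecewise affine time change that sends $T_k$ to $T_k^N$. Then, almost surely and locally uniformly,
\begin{equation}\label{e:as}
\psi_N(t)\to t,\qquad (x^N,\nu^N)(\psi_N(t))\to(x,\nu)(t).
\end{equation}
A fixed $T>0$ is almost surely not a jump time, so \eqref{e:as} implies convergence in $D([0,T];E)$. \fin

\begin{Remark}\rm
The rates of the network may be replaced by rates $\lambda_r^N=(1+O(1/N))\lambda_r$, where the error is uniform in $z$ and locally uniform in $x$. This covers the combinatorial form of mass-action kinetics on $(0,\infty)^d$. Indeed \eqref{e:finite} and \eqref{e:rho} are unchanged, \eqref{e:h} holds with $j+1$ in place of $j$, and the rest of the proof is the same.
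\end{Remark}

\section{Failure of averaging at the critical exponent}\label{s:sharp}

In this section, we show that neither tail condition in Hypothesis \ref{h:cycle} can be relaxed to the corresponding $O$-bound. All reactions are fast and there is no variable $\nu$, so the averaged PDP is an ordinary differential equation.

Fix $1<\alpha<2$. There are two abundant species $X$ and $Y$, with concentrations $(x,y)\in(0,\infty)^2$. The fast variable consists of a gene with states $G_0,\dots,G_6$ and of the copy numbers of six species $M,R,A,A',B,B'$. The table gives the net effect of each reaction and its rate $\lambda_r$.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|l}
Gene & Reactions in this state & Change of state\\ \hline
$G_0$ & $S\to\emptyset$ at rate $S^4$, for each of the six species & to $G_1$ at rate $1$, creating one $M$, one $Y$\\
$G_1$ & $\emptyset\to M$ at rate $M$ & to $G_2$ at rate $2\alpha$, creating one $R$\\
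$G_2$ & $S\to\emptyset$ at rate $R^2S^2$, for $S=A,A',B,B'$ & to $G_3$ at rate $1$\\
$G_3$ & $\emptyset\to A$ at rate $M$; \ $\emptyset\to A'$ at rate $xM$ & to $G_4$ at rate $1$\\
$G_4$ & $\emptyset\to X$ at rate $M$ & to $G_5$ at rate $1$\\
$G_5$ & $A\to B$ at rate $xA$; \ $A\to\emptyset$ at rate $A$; & to $G_6$ at rate $1$\\
 & $A'\to B'$ at rate $A'$; \ $A'\to\emptyset$ at rate $xA'$ & \\
$G_6$ & $B+B'\to\emptyset$ at rate $MBB'$ & to $G_1$ at rate $1+B$;\\
 & & to $G_0$ at rate $1+B'$
\end{tabular}
\end{center}

A power $S^a$, $a\ge1$, is a positive combination of the falling factorials of $S$ of orders $1,\dots,a$. So each entry is a finite sum of mass-action reactions, in which the gene and the other species appearing in the rate act as catalysts. Let $z_*$ be the state $G_0$ with no molecule of the six species, and let $\mZ$ be the set of states reachable from $z_*$. This set does not depend on $x$.

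The network reads $x$ in state $G_3$, produces some $X$, and reads $x$ again in state $G_5$. In state $G_6$ it tests whether $x$ has increased. When $x$ is frozen, the outcome is essentially a fair coin. In the coupled system, the test becomes reliable once $M$ exceeds $N^{2/3}$.

\begin{Theorem}\label{t:sharp}
For this network, $z_*$ is reached almost surely from every state of the frozen chain, and for all $x>0$ and $k\ge1$,
\begin{equation}\label{e:tail}
ck^{-\alpha}\le\P_x(n>k)\le C(1+x)^\alpha k^{-\alpha}.
\end{equation}
The averaged equation has a unique global solution from every initial point. If the network starts from $(x,y,z)=(1,1,z_*)$, then $(x^N,y^N)$ converges to the solution issued from $(1,1)$ if and only if $\alpha>3/2$.
\end{Theorem}

\Proof We measure time in units of $1/N$. A \emph{round} is a passage through $G_1,\dots,G_6$. It is \emph{won} if the gene then returns to $G_1$, and \emph{lost} otherwise. A \emph{game} is the sequence of rounds between two stays in $G_0$. We denote its number of rounds by $J$.

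\step{Step 1: Analysis of a round.}

Consider a game that begins with $M=m\ge1$. Let $M_j$ be the value of $M$ after the $j$-th stay in $G_1$. The sequence $(M_j)_{j\ge1}$ is a Yule process started from $m$ and observed at the points of an independent Poisson process of rate $2\alpha$. We sample the whole sequence in advance, independently of what happens in the other states of the gene. Let $j(k)=\min\{j\ge1:M_j\ge k\}$.

Let $J^*$ be independent of this sequence, with $\P(J^*\ge j)=2^{1-j}$. Then $M_{J^*}$ is the value of the Yule process at an exponential time of rate $\alpha$. For integers $k\ge m$, this gives
$$
\E\,2^{1-j(k)}=\P(M_{J^*}\ge k)=\prod_{i=m}^{k-1}\frac i{i+\alpha}.
$$
Consequently, for all real $k\ge1$,
\begin{equation}\label{e:yule}
ck^{-\alpha}\le\E\,2^{-j(k)}\le Cm^\alpha k^{-\alpha}.
\end{equation}

A round is \emph{clean} if $A=A'=B=B'=0$ when the gene leaves $G_2$. In round $j$ we have $R\ge j$. The time needed to remove the four species is at most a sum of independent exponential variables, with rates $j^2i^2$, $i\ge1$, each occurring four times. Whatever the past, round $j$ is therefore clean with probability at least
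\begin{equation}\label{e:clean}
\prod_{i\ge1}\big(1+j^{-2}i^{-2}\big)^{-4}\ge e^{-7/j^2}.
\end{equation}

Consider a clean round. Let $t_3,t_5$ be the times spent in $G_3,G_5$, and let $x,x'$ be the concentrations of $X$ during these two stays. In the frozen chain $x'=x$. In the coupled system $x'=x+K/N$, where $K$ is the number of molecules created in $G_4$. The variable $K$ is geometric with mean $M$ and independent of $t_3,t_5$. Given $t_3,t_5,x'$, thinning shows that $B$ and $B'$, on entering $G_6$, are independent Poisson variables with means
\begin{equation}\label{e:poisson}
\kappa x'\quad\text{and}\quad\kappa x,\qquad\text{where}\quad\kappa=Mt_3\int_0^{t_5}e^{-(1+x')s}\,ds.
\end{equation}
Let $v(b,b')$ be the probability of winning when $G_6$ is entered with $(B,B')=(b,b')$. By symmetry $v(b,b')+v(b',b)=1$. Since $B-B'$ is conserved in $G_6$, we have $v(b,b')\ge1/2$ for $b\ge b'$. When $x'\ge x$ and $b\ge b'$, the pair $(b,b')$ is at least as likely as $(b',b)$, with equality if $x'=x$. Hence:
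\begin{equation}\label{e:half}
\begin{array}{l}
\text{a clean round is won with probability exactly $1/2$ in the frozen chain,}\\
\text{and with probability at least $1/2$ in the coupled system.}
\end{array}
\end{equation}
Now let $b>b'$. While $B'=i\ge1$, the probability of losing before the next annihilation is at most $(1+i)/(Mi(i+b-b'))\le2/(M(b-b'))$. Once $B'=0$, the probability of losing is $1/(2+b-b')$. Thus
\begin{equation}\label{e:lose}
1-v(b,b')\le\frac{1+2b'/M}{b-b'},\qquad b>b'.
\end{equation}

\step{Step 2: The frozen chain.}

All constants in this step are independent of $x$. By \eqref{e:clean} and \eqref{e:half}, given the past and the sequence $(M_i)$, round $j$ is won with a probability between $\frac12e^{-7/j^2}$ and $\frac12+7/j^2$. Hence
\begin{equation}\label{e:J}
c2^{-j}\le\P\big(J\ge j\,\big|\,(M_i)\big)\le C2^{-j}.
\end{equation}
By \eqref{e:yule}, it follows that $ck^{-\alpha}\le\P(M_J\ge k)\le Cm^\alpha k^{-\alpha}$. A cycle begins with a game with probability $1/2$, and then $n\ge M_J$. This proves the lower bound in \eqref{e:tail}.

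Let $e_j$ be the number of molecules of $A$, $A'$ and $X$ created in round $j$. Given $(M_i)$ and the event $\{J\ge j\}$, its second moment is at most $C(1+x)^2M_j^2$. Let $W_i$ be the sum of the $e_j$ over the rounds $j\le J$ with $2^i\le M_j<2^{i+1}$. These rounds have indices $j(2^i)+l$, with $l\ge0$. Minkowski's inequality, \eqref{e:J} and \eqref{e:yule} give
$$
\|W_i\|_2\le C(1+x)2^i\sum_{l\ge0}\Big(2^{-l}\,\E\,2^{-j(2^i)}\Big)^{1/2}\le C(1+x)m^{\alpha/2}2^{i(1-\alpha/2)}.
$$
Since $\alpha<2$, we obtain
$$
\P\Big(\sum_{j\le J}e_j>(1+x)k\Big)\le\P(M_J\ge k)+\frac1{(1+x)^2k^2}\Big(\sum_{2^i\le k}\|W_i\|_2\Big)^2\le Cm^\alpha k^{-\alpha}.
$$
Let $n'$ be the total number of ticks, of changes of the gene state, and of creations of $M,A,A',X$, during the game and the following stay in $G_0$. We count the transition that starts the game, and we stop counting if the cycle ends. There are $6J+1$ changes of the gene state, and $J$ has an exponential tail. These changes always have total rate at least $1$, so the number of ticks also has an exponential tail. There are at most $M_J$ creations of $M$. Hence, for all $k>0$,
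\begin{equation}\label{e:game}
\P\big(n'>(1+x)k\big)\le Cm^\alpha k^{-\alpha}.
\end{equation}

Whatever the state on entering $G_0$, the chain reaches $z_*$ before the next game with probability at least $c_0=\prod_{i\ge1}(1+i^{-4})^{-6}>0$. Moreover, the probability that at least $i$ molecules of $M$ survive the stay in $G_0$ is at most $\sum_{l\ge i}l^{-4}$. So the initial value $m$ of the next game has a conditional moment of order $\alpha$ bounded by a constant. Let $n'_l$ be the value of $n'$ for the $l$-th game of the cycle, with $n'_l=0$ if there is no such game. By \eqref{e:game},
$$
\P_x\big(n'_l>(1+x)k\big)\le C(1-c_0)^lk^{-\alpha}.
$$
Each molecule is converted at most once and destroyed at most once, so $n\le1+3\sum_ln'_l$. We apply the last bound with $k/(2l^2)$ in place of $k$ and sum over $l$. This gives the upper bound in \eqref{e:tail}. In particular $z_*$ is recurrent, so it is reached almost surely from every state of $\mZ$.

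By \eqref{e:tail}, $n$ is locally uniformly integrable and $\E_xn\le C(1+x)$. Also $\tau\ge1/2$. By \eqref{e:cycle}, the two components of the averaged vector field are continuous positive functions of $x$ alone, bounded by $C(1+x)$. Separation of variables gives a unique global solution. If $\alpha>3/2$, convergence follows from Corollary \ref{c:cases} and Theorem \ref{t:main}.

\step{Step 3: The coupled system for $\alpha\le3/2$.}

The concentration $x$ never decreases. Say that a round \emph{fails} if it is lost and $x<2$ at its end. Consider a clean round with $1\le x<2$, and put $\delta=N^{2/3}/M$. We claim that it fails with probability at most $C_1\delta^{1/2}$, for a constant $C_1$.

We may assume $\delta<1$. Let $\eta=\delta^{1/2}$. Outside an event of probability at most $3\eta+1/M\le4\eta$, we have $t_3\ge\eta$, $t_5\ge\eta$ and $K\ge\eta M$. If $x'\ge2$, the round does not fail. Otherwise, by \eqref{e:poisson}, $\kappa\ge e^{-3}\eta^2M$, and $B-B'$ has conditional mean $\Delta=\kappa K/N$ and variance at most $4\kappa$. By Chebyshev's inequality and \eqref{e:lose}, the conditional probability of losing is at most
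$$
\frac{16\kappa}{\Delta^2}+\frac2\Delta\Big(1+\frac{4\kappa}M\Big)\le\frac{CN^2}{\eta^4M^3}+\frac{CN}{\eta^3M^2}\le\frac{C\delta^3}{\eta^4}+\frac{C\delta^2}{\eta^3}\le C\delta^{1/2}.
$$
This proves the claim.

Take a game that begins with $x\ge1$, and let $\delta_j=N^{2/3}/M_j$. Let $k=LN^{2/3}$, where $L\ge1$ is a constant to be chosen. By \eqref{e:clean}, \eqref{e:half} and the claim, the probability, given $(M_i)$, that no round fails is at least
$$
\prod_{j\ge1}e^{-7/j^2}\max\Big(\frac12,\,1-C_1\delta_j^{1/2}\Big)\ge c\,2^{-j(k)}\Big(1-C_1\sum_{j\ge j(k)}\delta_j^{1/2}\Big).
$$
During a stay in $G_1$, the value of $M$ at least doubles with probability $\prod_{i=M}^{2M-1}i/(i+2\alpha)\ge e^{-4}$. Hence
\begin{equation}\label{e:contr}
\E\big(M_{j+1}^{-1/2}\,\big|\,M_j\big)\le\varrho\,M_j^{-1/2}
\end{equation}
for a constant $\varrho<1$. Given $M_1,\dots,M_{j(k)}$, the mean of $\sum_{j\ge j(k)}\delta_j^{1/2}$ is therefore at most $L^{-1/2}/(1-\varrho)$. We choose $L$ so that $C_1L^{-1/2}/(1-\varrho)\le1/2$. By \eqref{e:yule}, no round fails with probability at least $cN^{-2\alpha/3}\ge c/N$. Thus, whatever the past,
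\begin{equation}\label{e:escape}
\P(\text{the game ends, and }x<2\text{ at its end})\le1-c/N.
\end{equation}

\step{Step 4: Conclusion.}

Return to the original time scale, and let $(x(t),y(t))$ be the averaged solution. Choose $T>0$ with $x(T)<2$, and $0<b<y(T)-1$. The quantity $N(y^N(T)-1)$ is the number of games begun by time $T$. Suppose that $(x^N,y^N)$ converges. Then, with probability tending to $1$, the first $\lfloor bN\rfloor$ games all end with $x<2$. By \eqref{e:escape}, this event has probability at most $(1-c/N)^{\lfloor bN\rfloor}$, which tends to $e^{-cb}<1$. This is a contradiction. \fin

\begin{Remark}\rm
For $3/2<\alpha<2$, averaging holds although $n$ has infinite variance. There is also no Foster--Lyapunov function common to two values $x_1<x_2$ of the concentration. To see this, consider the chain that uses $x_1$ in state $G_3$ and $x_2$ elsewhere. The computation of Step 3, with $\Delta=\kappa(x_2-x_1)$ and $\eta=M^{-1/3}$, shows that it loses a clean round with probability $O(M^{-1/3})$. By \eqref{e:contr}, $M_j$ almost surely grows at least geometrically. With \eqref{e:clean} and \eqref{e:half}, it follows that a game lasts forever with positive probability. This chain is therefore transient, whereas a common Lyapunov function would make it positive recurrent.
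\end{Remark}

We now turn to Lipschitz rates. Two rates that are never positive at the same point allow the fast chain to detect a change in $x$ without error, and the threshold moves from $N^{2/3}$ to $N^{1/2}$.

\begin{Proposition}\label{p:lip}
Theorem \ref{t:main} becomes false if the moment condition in (B) is replaced by $\sup_{x\in U}\P_x(n>k)=O(k^{-2})$.
\end{Proposition}

\Proof We keep the two abundant species $X,Y$ and the initial point $(1,1)$. The fast variable consists of a phase in $\{0,1,2\}$, two counters $M,i$ and two flags $f_+,f_-\in\{0,1\}$. The chain starts from the state $z_*$ in which all of them are zero.
\begin{itemize}
\item In phase $0$, the first non-zero variable among $M,i,f_+,f_-$ decreases by one at rate $1$. From $z_*$, the chain enters phase $1$ at rate $1$, with $M=1$, and creates one $Y$.
\item In phase $1$, $M$ increases by one at rate $1$, and phase $2$ is entered at rate $2/M$.
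\item In phase $2$, while $i<M$, the counter $i$ increases by one at rate $1$, creating one $X$. Meanwhile $f_\pm$ jumps from $0$ to $1$ at rate $M^{-1}(\sin Mx)^\pm$. When $i=M$, phase $0$ is entered at rate $1$ and, if $f_+=f_-=1$, $X$ is created at rate $M^3$.
\end{itemize}
The rates are $1$-Lipschitz in $x$ and $\Lambda\ge1$, so the $p_r$ are uniformly Lipschitz. The frozen chain reaches $z_*$ almost surely from every state. At the end of phase $1$, $\P(M\ge k)=2/(k(k+1))$.

A frozen cycle never raises both flags, so it contains at most $4M+4$ reactions. The total reaction rate is always at least $1$, which controls the number of ticks. Hence $\sup_x\P_x(n>k)=O(k^{-2})$. The components of the averaged field are bounded, continuous and positive functions of $x$, so the averaged equation has a unique global solution.

In the coupled system, phase $1$ ends with $3\sqrt N\le M\le6\sqrt N$ with probability at least $c/N$. During phase $2$, the quantity $Mx$ then moves by steps $M/N\le6/\sqrt N$ across an interval of length $M^2/N\ge9>2\pi$. For large $N$, at least $cM$ values of $i$ have $\sin Mx\ge1/2$, and at least $cM$ others have $\sin Mx\le-1/2$. At each of them, the corresponding flag, if still zero, is raised with probability at least $1/(2M+1)$. So both flags are raised with probability at least $c$. A geometric number of molecules of $X$, with mean $M^3\ge N$, is then created. Each excursion from $z_*$ thus increases $x$ by at least $1$ with probability at least $c/N$. We conclude as in Step 4 above. \fin

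\section{Discontinuous PDP and singular switching}\label{s:sing}

In this section, the whole network is accelerated for certain values of the slow discrete variable. Let $I=I_0\cup I_1$ be a partition, and let $\epsilon=\epsilon_N$ be any positive sequence tending to $0$. We consider the process $(x^{N,\epsilon},\nu^{N,\epsilon},z^{N,\epsilon})$ with generator
$$
\mA_{N,\epsilon}f(x,\nu,z)=\Big(\un_{I_0}(\nu)+\frac1\epsilon\un_{I_1}(\nu)\Big)\mA_Nf(x,\nu,z).
$$
Let $(x,\nu)$ be the averaged PDP \eqref{e:char} of the network without acceleration. The expected limit is obtained by deleting the time that this PDP spends in $I_1$:
$$
\ell(u)=\int_0^u\un_{I_0}(\nu(s))\,ds,\qquad\sigma(t)=\inf\{u:\ell(u)>t\},\qquad(\hat x,\hat\nu)(t)=(x,\nu)(\sigma(t)).
$$
This process is defined for all $t\ge0$ exactly when
\begin{equation}\label{e:clock}
\int_0^\zeta\un_{I_0}(\nu(s))\,ds=\infty\quad\text{almost surely.}
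\end{equation}

\begin{Theorem}\label{t:sing}
Assume Hypotheses \ref{h:flow} and \ref{h:cycle}, and condition \eqref{e:clock}. Let the initial states be as in Theorem \ref{t:main}. Then, for every $T>0$, the process is alive at time $T$ with probability tending to $1$, and $x^{N,\epsilon}$ converges in distribution to $\hat x$ in $L^p([0,T];\R^d)$ for all $1\le p<\infty$. The finite-dimensional distributions of $(x^{N,\epsilon},\nu^{N,\epsilon})$ at positive times converge to those of $(\hat x,\hat\nu)$.
\end{Theorem}

\begin{Remark}\rm
Theorem 6.1 of \citet{cdmr} concerns the case $I_0=\{0\}$, $I_1=\{1\}$, without the variable $z$. Let $\lambda_{01}$ and $\lambda_{10}$ be the two switching rates before acceleration. Then $\hat x$ is the PDP with generator
$$
F_0(x)\cdot\nabla f(x)+\lambda_{01}(x)\int_0^{t_*(x,1)}\big[f(\phi_1(t,x))-f(x)\big]\,\lambda_{10}(\phi_1(t,x))\,e^{-\int_0^t\lambda_{10}(\phi_1(s,x))\,ds}\,dt.
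$$
That theorem requires the rates and their derivatives to be bounded, and $\lambda_{10}$ to be bounded below. The remark following it points out that its proof cannot dispense with boundedness. By Theorem \ref{t:sing} and Corollary \ref{c:cases}, it is enough that the rates be locally Lipschitz, that every burst end before its flow ceases to exist, and that $\hat x$ be non-explosive.
\end{Remark}

\Proof Condition \eqref{e:clock} implies $\zeta=\infty$, so Theorem \ref{t:main} applies to the network without acceleration. We argue along a subsequence and use the almost sure representation \eqref{e:as}. Set
$$
\ell^N(u)=\int_0^u\big(\un_{I_0}+\epsilon\un_{I_1}\big)(\nu^N(s))\,ds,
$$
and let $\sigma^N$ be its inverse. The time change $\sigma^N$ preserves the jump chain and multiplies the holding times in $I_1$ by $\epsilon$. So we may take $(x^{N,\epsilon},\nu^{N,\epsilon})=(x^N,\nu^N)\circ\sigma^N$.

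By \eqref{e:as}, $\ell^N\to\ell$ locally uniformly, almost surely. By \eqref{e:clock}, there is a random $u$ with $\ell(u)>T$. For large $N$, we then have $\sigma^N(T)<u<\zeta^N$. Thus the accelerated process is alive at time $T$, and $\sup_{t\le T}|x^{N,\epsilon}(t)|$ remains bounded as $N\to\infty$, almost surely.

Let $t\in(0,T]$ be different from all the values $\ell(T_k)$. Then $\sigma(t)$ lies strictly between two consecutive jump times, in an interval on which $\nu\in I_0$. Near $\sigma(t)$, the function $\ell$ is strictly increasing and the PDP is continuous. Hence $\sigma^N(t)\to\sigma(t)$, and \eqref{e:as} gives
$$
(x^{N,\epsilon},\nu^{N,\epsilon})(t)\to(\hat x,\hat\nu)(t).
$$
Only finitely many $t\le T$ are excluded, so dominated convergence yields the convergence in $L^p$.

Finally, fix $t>0$, and set $T_0=0$. If $k$ is the first index with $\ell(T_k)=t$, then $\nu(T_{k-1})\in I_0$ and $T_k-T_{k-1}=t-\ell(T_{k-1})$. This has probability zero, since $T_k-T_{k-1}$ has a density given the past. The convergence of the finite-dimensional distributions follows. \fin

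\appendix
\section{Appendix}

\noindent{\it Proof of Proposition \ref{p:osgood}.}\par\smallskip

By Gronwall's lemma, each function $\lambda_r(\cdot,z)$ is either positive or identically zero on $U$. Where $p_r>0$, we have $|\nabla_x\log p_r|\le2L$. Hence $|\nabla_x\sqrt{p_r}|\le L$, which is the first assertion.

Since $\sum_r\nabla_xp_r=0$, the process
$$
S_j=\sum_{i=1}^j\nabla_x\log p_{r_i}(x,z_{i-1})
$$
is a $\P_x$-martingale, with increments bounded by $2L$. By Burkholder's inequality and the tail bound,
$$
\E_x|S_{n\wedge2k}|^4\le C\,\E_x\big((n\wedge2k)^2\big)\le Ck^{1/2}.
$$
Let $g$ be bounded. For $k=2^l$, $l\ge0$, put
$$
\Sigma^{(l)}=\sum_{k\le j<2k,\ j\le n}g(r_j,z_{j-1}).
$$
Then $|\Sigma^{(l)}|\le Ck\un_{n\ge k}$, so that $|\E_x\Sigma^{(l)}|\le Ck^{-1/2}$. The expectation $\E_x\Sigma^{(l)}$ is a finite sum over the sequences of labels stopped at step $n\wedge2k$. We differentiate it term by term and apply H\"older's inequality:
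$$
\big|\nabla_x\E_x\Sigma^{(l)}\big|=\big|\E_x\big(\Sigma^{(l)}S_{n\wedge2k}\big)\big|\le Ck\,\P_x(n\ge k)^{3/4}\big(\E_x|S_{n\wedge2k}|^4\big)^{1/4}\le Ck^{1-\frac98+\frac18}=C.
$$
With $\delta=|x-x'|$, it follows that
$$
\big|\E_x\Sigma_g-\E_{x'}\Sigma_g\big|\le C\sum_{l\ge0}\min\big(\delta,2^{-l/2}\big)\le C\delta\log(2+1/\delta).
$$
By \eqref{e:cycle}, both $\tau$ and the coordinates of $\tau F_\nu$ are of the form $\E_x\Sigma_g$. They are bounded on $U$, and $\tau$ is bounded below. The quotient $F_\nu$ therefore has the same modulus of continuity. \fin

\begin{thebibliography}{99}

\bibitem[Billingsley(1999)]{bill}
Billingsley, P. (1999). \emph{Convergence of Probability Measures}, 2nd edition. Wiley.

\bibitem[Crudu et~al.(2012)]{cdmr}
Crudu, A., Debussche, A., Muller, A. and Radulescu, O. (2012). Convergence of stochastic gene networks to hybrid piecewise deterministic processes. \emph{Ann. Appl. Probab.} 22, 1822--1859. arXiv:1101.1431.

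\bibitem[Crudu et~al.(2009)]{cdr}
Crudu, A., Debussche, A. and Radulescu, O. (2009). Hybrid stochastic simplifications for multiscale gene networks. \emph{BMC Systems Biology} 3, 89.

\bibitem[Davis(1993)]{davis}
Davis, M.~H.~A. (1993). \emph{Markov Models and Optimization}. Chapman and Hall.

\bibitem[Gillespie(1976)]{gillespie}
Gillespie, D.~T. (1976). A general method for numerically simulating the stochastic time evolution of coupled chemical reactions. \emph{J. Comput. Phys.} 22, 403--434.

\bibitem[Glynn and L'Ecuyer(1995)]{gl}
Glynn, P.~W. and L'Ecuyer, P. (1995). Likelihood ratio gradient estimation for stochastic recursions. \emph{Adv. Appl. Probab.} 27, 1019--1053.

\bibitem[Huguet(2025)]{huguet}
Huguet, B. (2025). Strong approximation and central limit theorems for multiscale stochastic gene networks. arXiv:2504.04768.

\bibitem[Jacod and Shiryaev(2003)]{js}
Jacod, J. and Shiryaev, A.~N. (2003). \emph{Limit Theorems for Stochastic Processes}, 2nd edition. Springer.

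\bibitem[Kagan(2026)]{kagan}
Kagan, V. (2026). Averaging principle for ordinary differential equations in a multiscale random environment. arXiv:2608.02319.

\bibitem[Kagan et~al.(2025)]{ksv}
Kagan, V., Strickler, E. and Villemonais, D. (2025). Averaging principle for jump processes depending on fast ergodic dynamics. arXiv:2510.21284.

\bibitem[Kang and Kurtz(2013)]{kk}
Kang, H.-W. and Kurtz, T.~G. (2013). Separation of time-scales and model reduction for stochastic reaction networks. \emph{Ann. Appl. Probab.} 23, 529--583.

\bibitem[Kifer(2007)]{kifer}
Kifer, Y. (2007). Large deviations and adiabatic transitions for dynamical systems and Markov processes in fully coupled averaging. arXiv:0710.2405.

\bibitem[Kurtz(1991)]{kurtz91}
Kurtz, T.~G. (1991). Random time changes and convergence in distribution under the Meyer--Zheng conditions. \emph{Ann. Probab.} 19, 1010--1034.

\bibitem[Kurtz(1992)]{kurtz92}
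Kurtz, T.~G. (1992). Averaging for martingale problems and stochastic approximation. In \emph{Applied Stochastic Analysis}, 186--209. Springer.

\bibitem[Mao and Shao(2022)]{maoshao}
Mao, Y.-H. and Shao, J. (2022). Averaging principle for two time-scale regime-switching processes. arXiv:2212.05218.

\bibitem[Soloveichik et~al.(2008)]{scwb}
Soloveichik, D., Cook, M., Winfree, E. and Bruck, J. (2008). Computation with finite stochastic chemical reaction networks. \emph{Natural Computing} 7, 615--633.

\end{thebibliography}

\end{document}
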